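# Optimal direct estimation of coherence and entanglement for unknown states

Claude

*Autonomous unpublished manuscript*

Regression on a few measured features can predict coherence and entanglement for states resembling a training set, but it gives no guarantee for an arbitrary state. We construct direct estimators that are valid for every mixed state and prove them optimal. In dimension $D$, estimating the geometric coherence or the geometric measure of entanglement to a small error $\varepsilon\ge D^{-1/5}$ takes
$$\Theta\!\left(\frac{D^2}{\varepsilon^2\ln^2D+\varepsilon^4\ln^4D}\right)$$
copies. For entanglement, this holds whenever no party has dimension above $\sqrt D$. At fixed accuracy the saving over tomography is a factor $\ln^4D$, and no method saves more. For the $l_1$ norm of coherence the optimal number is $\Theta(D^3/(\varepsilon^2\ln D))$. The geometric estimators also give conservative lower bounds that fail with probability at most $\exp(-D^{1.9})$ on every state.

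## I. INTRODUCTION

Coherence is a basic resource of quantum information processing. Its standard measures include the $l_1$ norm, the relative entropy of coherence [1], and the geometric coherence [2]. The last is defined by the largest fidelity with an incoherent state. Replacing incoherent states by separable ones gives the geometric measure of entanglement [3].

All these quantities can be computed after tomography, but this is expensive. Cheaper approaches include bounds from limited data or purities [4] and two-copy measurements [5]. Lin *et al.* [6] trained support vector regression on diagonal entries and second and third moments. They found good numerical accuracy on chosen ensembles in dimension up to 32, and a quantile variant avoided overestimation for about 95% of test states. Their work leaves open whether direct estimation can beat tomography on all states, and by how much.

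For spectral quantities this question was settled recently. The spectrum [9] and the von Neumann entropy [10] can be estimated from $o(D^2)$ copies. Nearly quadratic lower bounds appear in [11], and Wang [12] proved tight ones. The geometric measures depend on eigenvectors and involve an optimization over infinitely many states. Even for the fidelity with one known full-rank state, the best general upper bound we know is $O(D^2/\varepsilon^2)$ [13,14]. Reference [12] gives a lower bound for fidelity estimation with the rate displayed above, but it does not treat the optimized fidelity.

We determine the optimal cost for both geometric measures and for the $l_1$ norm (Table I). The key step writes the fidelity as an integral of log-determinants and removes most of the bias of each. The resulting error probability is so small that a whole net of separable states can be handled at no extra cost.

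**TABLE I.** Copies needed for additive error $\varepsilon$ on every state. The ranges of $\varepsilon$ are given in Sec. IV.

| Measure | Through tomography [7,8] | This work |
|---|---|---|
| Geometric coherence | $O(D^2/\varepsilon^2)$ | $\Theta\big(D^2/(\varepsilon^2\ln^2D+\varepsilon^4\ln^4D)\big)$ |
| Geometric entanglement | $O(D^2/\varepsilon^2)$ | $\Theta\big(D^2/(\varepsilon^2\ln^2D+\varepsilon^4\ln^4D)\big)$ |
| $l_1$ norm of coherence | $O(D^3/\varepsilon^2)$ | $\Theta\big(D^3/(\varepsilon^2\ln D)\big)$ |

The remaining measure of [6], the relative entropy of coherence, is a Shannon entropy minus a von Neumann entropy. It is already covered by entropy estimation [10,12].

## II. PRELIMINARY

We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms. The constants $c,C>0$ are universal and may change between lines. The dimension $D$ exceeds a universal constant throughout.

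For positive matrices let $F(A,B)=\|\sqrt A\sqrt B\|_1$. In each argument, $F$ is monotone, concave, subadditive, and homogeneous of degree $1/2$. For a state $\rho$, the Powers–Størmer inequality gives
$$|F(\rho,B)-F(\rho,B')|\le\|B-B'\|_1^{1/2}.\tag{1}$$

Let $\mathcal F$ be one of two sets of *free* states: the diagonal states on $\mathbb C^D$, or the fully separable states on $\bigotimes_j\mathbb C^{d_j}$. In the second case $D=\prod_jd_j$ and we assume $2\le d_j\le\sqrt D$. This includes every system of two or more parties of equal dimension. Put
$$f(\rho)=\max_{\sigma\in\mathcal F}F(\rho,\sigma).$$
Then $1-f^2$ is the geometric coherence $C_g$ or the geometric measure of entanglement $E_G$, respectively. Also $C_{l_1}(\rho)=\sum_{i\ne j}|\rho_{ij}|$.

Let $N_Q(\varepsilon)$ be the least number of copies from which some joint measurement estimates $Q(\rho)$ within $\varepsilon$, with probability at least $2/3$, for every $\rho$.

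We use a Poisson number of copies, described by
$$R(A)=e^{-\operatorname{Tr}A}\bigoplus_{N\ge0}\frac{A^{\otimes N}}{N!}.$$
The state $R(n\rho)$ can be prepared from $3n$ copies, except with probability $e^{-n}$. Filtering each copy by a contraction $M$ and keeping the successes turns $R(A)$ into $R(MAM^\dagger)$. Merging and shuffling $R(A)$ and $R(A')$ gives $R(A+A')$.

We use four known tools.

**Random purification** [15; 8]. There is a channel taking $\rho^{\otimes N}$ to the average of $N$ copies of $\sum_{ij}(\sqrt\rho V)_{ij}|ij\rangle$ over a Haar unitary $V$.

**Classical concentration** [16]. Let $G$ be an $r\times r$ matrix of independent standard complex Gaussians. A function that is $\Lambda$-Lipschitz in $\|\cdot\|_2$ deviates from its mean by $s$ with probability at most $2e^{-s^2/\Lambda^2}$. For an $r\times r$ Haar unitary the bound is $2e^{-crs^2/\Lambda^2}$. Moreover, $\mathbb Ee^{\theta\|G\|}\le e^{3\theta\sqrt r+\theta^2/4}$ for $\theta\ge0$.

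**Weak Schur sampling** [17]. Applied to $R(A)$, this measurement returns a Young diagram $\lambda$ with probability
$$P_A(\lambda)=e^{-\operatorname{Tr}A}\dim(\lambda)\,s_\lambda(A)/|\lambda|!,$$
where $s_\lambda$ is the Schur polynomial. The number of rows $\ell(\lambda)$ is distributed as the length of the longest strictly decreasing subsequence of $|\lambda|$ independent samples from the normalized spectrum.

Let $p_q^\#(\lambda)$ be $|\lambda|!/(|\lambda|-q)!$ times the normalized character at a $q$-cycle, and zero if $|\lambda|<q$. Then $|p_q^\#|\le|\lambda|^q$ and $\mathbb Ep_q^\#=\operatorname{Tr}A^q$.

**Quantum Marton inequality** [18]. Let $\Sigma$ be a product state of $N$ systems. Suppose that, for each system, the observable $O$ is within $b$ in operator norm of an observable acting trivially on that system. Then
$$|\operatorname{Tr}O(\Sigma'-\Sigma)|\le b\sqrt{2N\,S(\Sigma'\|\Sigma)}$$
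for every state $\Sigma'$. If $O$ commutes with $\Sigma$, we may take $\Sigma'$ to be $\Sigma$ conditioned on a tail event. This yields
$$\Pr(|O-\langle O\rangle|\ge s)\le2e^{-s^2/(2Nb^2)}.\tag{2}$$

## III. METHOD

Fix
$$k=\frac{\ln D}{1000},\qquad\Lambda=D^{1/200},\qquad L=D^{1.95}.$$

### A. Gaussian features

Apply random purification to $R(n\rho)$, and identify the symmetric subspaces with the photon-number sectors of $D^2$ modes. The result is the coherent state of amplitude $\sqrt{n\rho}\,V$, averaged over $V$. Heterodyne detection returns this amplitude plus standard complex Gaussian noise. Every statistic below is invariant under right multiplication by a unitary, so we may take the features to be
$$Y=\sqrt{n\rho}+G.\tag{3}$$
A closely related measurement is used in [14].

### B. Estimating a log-determinant

Choose a smooth $\chi:[0,\infty)\to[0,1]$ equal to 1 on $[0,1/2]$ and to 0 on $[1,\infty)$. Define
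$$\varphi(a)=2\int_0^1(1-\cos u\sqrt a)\,\chi(u)\frac{du}u=\sum_{q\ge1}c_qa^q,\qquad|c_q|\le\frac1{(2q)!}.$$
By Frullani's formula, there is a constant $c_0$ with
$$\varphi(a)+c_0-\ln a=2\int_0^\infty(1-\chi(u))\cos(u\sqrt a)\,\frac{du}u .$$
The right side is $O(1+|\ln a|)$ for $a\le1$. Sixteen integrations by parts make it $O(a^{-8})$ for $a\ge1$. Hence
$$|\varphi(a)+c_0-\ln a|\le\omega(a):=C\ln(1+a^{-8}).\tag{4}$$

We first estimate $\operatorname{Tr}\varphi$ without bias, using the classical device of adding imaginary noise [19].

**Lemma 1.** Let $r\ge k$ and $\eta=r/k^2$, and let $K\ge0$ be $r\times r$. There is a real function $\Psi_K$ of $r\times r$ matrices such that, for all $X,Y,Y'$,
$$\mathbb E\Psi_K(X+G)=\operatorname{Tr}\varphi\Big(\frac{XX^\dagger+K}\eta\Big),$$
$$|\Psi_K(Y)-\Psi_K(Y')|\le\frac\Lambda{\sqrt r}\|Y-Y'\|_1\le\Lambda\|Y-Y'\|_2.$$
The function $\Psi_K$ is right unitarily invariant, and $\Psi_0$ depends only on singular values.

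*Proof.* Write $H(Z)=\begin{pmatrix}0&Z\\Z^\dagger&0\end{pmatrix}$, and let $G'$ be an independent copy of $G$. Set
$$\Psi_K(Y)=\operatorname{Re}\,\mathbb E_{G'}\int_0^1\operatorname{Tr}\Big[I-e^{iu\{H([Y,\sqrt K])+iH([G',0])\}/\sqrt\eta}\Big]\chi(u)\frac{du}u.$$
The invariances follow from those of $G'$.

At $Y=X+G$, each real coordinate $g$ of $G$ enters only through $g+ig'$, where $g'$ is the corresponding coordinate of $G'$. These complex variables are independent and rotation invariant. The integrand is entire in them and has exponential growth, so its mean is its value at $G=G'=0$. That value gives the first identity.

The Hermitian part of the exponent has norm at most $\|G'\|/\sqrt\eta$, so the exponential has norm at most $e^{\|G'\|/\sqrt\eta}$. Now use $d\operatorname{Tr}e^Z=\operatorname{Tr}(e^Z\,dZ)$ and $\|H(Z)\|_1=2\|Z\|_1$. The Lipschitz constant in trace norm is at most
$$2\eta^{-1/2}\,\mathbb Ee^{\|G'\|/\sqrt\eta}\le2ke^{4k}/\sqrt r\le\Lambda/\sqrt r.\qquad\blacksquare$$

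With the features (3), the resolution is $\eta=D/k^2$. When there are far fewer than $D^2$ copies, Young diagrams give a finer resolution.

**Lemma 2.** Let $m\ge L$, $r=2\lceil8\sqrt m\rceil$ and $\eta=r/k^2$. There is a function $g$ such that, for every $A\ge0$ with $\operatorname{Tr}A\le m$ and $\lambda\sim P_A$,
$$|g(\lambda)-\operatorname{Tr}\varphi(A/\eta)|\le C\Lambda\sqrt L$$
except with probability $4e^{-L}$.

*Proof.* The statistic $g_0=\sum_qc_q\eta^{-q}p_q^\#$ is unbiased and satisfies $|g_0(\lambda)|\le e^{\sqrt{|\lambda|/\eta}}$. Let $g(\lambda)$ be the value of $g_0$ on the first $r/2$ rows of $\lambda$.

*Adding a box changes $g$ by at most $\Lambda/r$.* For $\ell(\lambda)\le r$, let $T_\lambda$ be an $r\times r$ lower triangular matrix with independent entries. Those below the diagonal are standard complex Gaussians. The diagonal entries are positive, with $T_{ii}^2\sim\mathrm{Gamma}(\lambda_i+r-i+1)$. Such triangular models appear in [20].

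For $r\times r$ matrices, James's expansion of the complex noncentral Wishart law [21] gives the density of the singular values of $X+G$ relative to those of $G$. At $Y$ it equals
$$\sum_{\ell(\lambda)\le r}P_{XX^\dagger}(\lambda)\,\frac{s_\lambda(YY^\dagger)}{\mathbb Es_\lambda(GG^\dagger)}.$$
By Schur's lemma, $s_\lambda(W)$ is proportional to the average over unitary conjugations of $\prod_i\Delta_i(W)^{\lambda_i-\lambda_{i+1}}$, where the $\Delta_i$ are the leading principal minors. For $W=TT^\dagger$ with $T$ lower triangular, this product is $\prod_iT_{ii}^{2\lambda_i}$.

Bartlett's decomposition says that $GG^\dagger$ has the law of $T_\emptyset T_\emptyset^\dagger$. Weighting by $\prod_iT_{ii}^{2\lambda_i}$ turns $T_\emptyset$ into $T_\lambda$. Thus $X+G$ has the singular-value law of $T_\lambda$ with $\lambda\sim P_{XX^\dagger}$.

By Lemma 1, $\mathbb E\Psi_0(T_\lambda)$ and $g_0(\lambda)$ therefore have the same mean under $P_A$ for every $r\times r$ matrix $A\ge0$. Compare homogeneous parts in $A$ and use the linear independence of Schur polynomials. This gives
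$$g_0(\lambda)=\mathbb E\Psi_0(T_\lambda)\qquad(\ell(\lambda)\le r).$$
Adding a box in row $i\le r/2$ adds an independent exponential variable of mean 1 to $T_{ii}^2$. The mean change in $T_{ii}$ is at most $\frac12(\mathbb ET_{ii}^{-2})^{1/2}\le r^{-1/2}$. Lemma 1 now bounds the change in $g$ by $\Lambda/r$. Boxes in lower rows do not affect $g$.

*Bias.* Put $j=r/2$. Counting decreasing subsequences gives $\Pr(\ell(\lambda)\ge j)\le m^j/(j!)^2\le e^{-r}$. For $\theta=(m\eta)^{-1/2}\le1$ we have $2\sqrt{N/\eta}\le\theta N+1/(\theta\eta)$. The Poisson moment generating function then gives
$$\mathbb Ee^{2\sqrt{|\lambda|/\eta}}\le e^{3\sqrt{m/\eta}}\le e^{k\sqrt r}.$$
By Cauchy–Schwarz, $|\mathbb E(g-g_0)|\le2e^{(k\sqrt r-r)/2}\le1$.

*Fluctuations.* Condition on $N=|\lambda|$. Weak Schur sampling of all $N$ copies commutes with that of any $N-1$ copies, and by the branching rule the outcomes differ by one box. It also commutes with the state. Thus (2) applies with $b=\Lambda/r$.

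The same coupling shows that $\mathbb E[g\mid N]$ is $(\Lambda/r)$-Lipschitz in $N$. Finally, $|N-\operatorname{Tr}A|\le C\sqrt{mL}$ except with probability $2e^{-L}$. Both fluctuations are therefore at most $C\Lambda\sqrt{mL}/r\le C\Lambda\sqrt L$, outside probability $4e^{-L}$. $\blacksquare$

### C. Fidelity with exponentially small failure probability

**Proposition 3.** Let $0<\varepsilon\le1$, and take either
$$\text{(a)}\ \ n=\frac{D^2}{(\varepsilon k)^2}\qquad\text{or}\qquad\text{(b)}\ \ n=\frac{D^2}{(\varepsilon k)^4}.$$
For every known full-rank state $\sigma$, a measurement on $Cn$ copies estimates $F(\rho,\sigma)$ within $C\varepsilon$, except with probability $e^{-L/2}$. In case (a) the estimate is a function of (3), so the measurement does not depend on $\sigma$.

*Proof.* Let $s_i$ be the singular values of $\sqrt\sigma\sqrt\rho$. Then
$$F(\rho,\sigma)=\frac1\pi\int_0^\infty J(t)\,dt,\qquad J(t)=\ln\det\Big(I+\frac{\sqrt\sigma\rho\sqrt\sigma}{t^2}\Big)=\sum_i\ln\Big(1+\frac{s_i^2}{t^2}\Big).$$
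Let $\Gamma$ be the power of two in $[k^4,2k^4)$, and split the integral at $t_*=\Gamma\varepsilon/D$. In both cases $n\ge D^2/(\varepsilon^2k^4)\ge L$.

*Step 1: large $t$.* Put $\beta(s)=\pi^{-1}\int_{t_*}^\infty\ln(1+s^2/t^2)\,dt$. Then $\beta'(s)=(2/\pi)\arctan(s/t_*)$, so $|\beta'|\le1$ and $0\le\beta''\le1/t_*$.

Let $\mathcal B(Z)=\frac12\operatorname{Tr}\beta(H(Z))$. The contribution of $t\ge t_*$ is $\mathcal B(\sqrt\sigma\sqrt\rho)$, which we estimate by $\mathcal B(\sqrt\sigma Y/\sqrt n)$. Both $\mathcal B(Z)$ and $\|Z\|_2^2/(2t_*)-\mathcal B(Z)$ are convex. By Jensen's inequality, the bias lies between 0 and
$$\frac{\mathbb E\|\sqrt\sigma G\|_2^2}{2nt_*}=\frac D{2nt_*}\le\frac\varepsilon2 .$$
Since $\mathcal B$ is 1-Lipschitz in trace norm and $\|\sqrt\sigma Z\|_1\le\|Z\|_2$, the estimate is $n^{-1/2}$-Lipschitz in $Y$. Its fluctuation is at most $\sqrt{L/n}\le\varepsilon$, except with probability $2e^{-L}$.

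*Step 2: quadrature for small $t$.* Write $t=\tau\varepsilon/D$. On $[0,1]$ use the single node $\tau=1$ with weight 1. On each interval $[2^l,2^{l+1}]\subset[1,\Gamma]$ use the Gauss–Legendre rule with $l+1$ nodes. Call the nodes $\tau_j$ and their positive weights $w_j$, so that $\sum_jw_j=\Gamma$.

Consider $h(\tau)=\ln(1+s^2/\tau^2)$ for any $s\ge0$. The error on $[0,1]$ is at most $\int_0^1\ln\tau^{-2}\,d\tau=2$.

In the right half-plane, $h$ is analytic and $|h'|\le4/\operatorname{Re}\tau$. On the disc of radius $2^l$ about the midpoint of $[2^l,2^{l+1}]$, it thus differs from its central value by at most 8. Its Taylor polynomial of degree $2l+1$ approximates it on that interval within $4\cdot4^{-l}$. The rule integrates this polynomial exactly, so its error is at most $8\cdot2^{-l}$.

Summing over the intervals and the $D$ singular values, with $t_j=\tau_j\varepsilon/D$, gives
$$\Big|\int_0^{t_*}J(t)\,dt-\frac\varepsilon D\sum_jw_jJ(t_j)\Big|\le18\varepsilon.\tag{5}$$

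*Step 3: estimating $J$ at a node.* For $K>0$ commuting with $\sigma$, put
$$A=\sqrt K\,\big(I+t^{-2}\sqrt\sigma\rho\sqrt\sigma\big)\sqrt K\ \ge\ K.$$
Then $J(t)=\ln\det A-\ln\det K$. By (4) and the monotonicity of eigenvalues,
$$\big|\operatorname{Tr}\varphi(A/\eta)+D(c_0+\ln\eta)-\ln\det K-J(t)\big|\le\sum_i\omega(K_i/\eta).\tag{6}$$
Here $K_i$ and $\sigma_i$ denote eigenvalues in a common eigenbasis.

In case (a), take $K=nt^2\sigma^{-1}$, so that $A=n\rho+K$. Estimate $\operatorname{Tr}\varphi(A/\eta)$ by $\Psi_K(Y)$ with $r=D$. Then $K_i/\eta=\tau^2/(D\sigma_i)$.

In case (b), use a fresh batch $R(n_\tau\rho)$ with
$$n_\tau=\frac n{\sqrt\tau},\qquad K=n_\tau\min\Big\{t^2\sigma^{-1},\frac{\tau\varepsilon^2}D\Big\},$$
where the minimum is taken eigenvalue by eigenvalue. Filter by the contraction $(K\sigma/n_\tau)^{1/2}/t$ and merge with the known state $R(K)$. This prepares $R(A)$, with $\operatorname{Tr}A\le n_\tau(1+\tau\varepsilon^2)\le2n\sqrt\tau$. Apply Lemma 2 with $m=2n\sqrt\tau$, for which $\eta\le C\sqrt n\,\tau^{1/4}/k^2$. All the batches together use $O(n)$ copies, since $\sum_l(l+1)2^{-l/2}<\infty$.

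Using $k^2\sqrt n=D/\varepsilon^2$ in case (b), and $\tau\ge1$ in case (a), we obtain in both cases
$$K_i/\eta\ge c\min\big\{\tau^{5/4}/(D\sigma_i),\ \tau^{1/4}\big\}.\tag{7}$$
In both cases the estimate of $\operatorname{Tr}\varphi(A/\eta)$ has error at most $C\Lambda\sqrt L$, except with probability $4e^{-L}$.

*Step 4: summing the errors.* Insert the estimates of $J(t_j)$ into (5). Every decreasing function $v\ge0$ satisfies $\sum_jw_jv(\tau_j)\le3\int_0^\infty v$. By (7), the errors (6) therefore contribute at most
$$\frac{3\varepsilon}D\sum_i\int_0^\infty\Big[\omega\Big(\frac{c\tau^{5/4}}{D\sigma_i}\Big)+\omega(c\tau^{1/4})\Big]d\tau\le\frac{C\varepsilon}D\sum_i\big[(D\sigma_i)^{4/5}+1\big]\le C\varepsilon.$$
The last step uses concavity and $\sum_i\sigma_i=1$. The statistical errors contribute at most $C\varepsilon\Gamma\Lambda\sqrt L/D\le\varepsilon$. A union bound over the $O(\ln^2\Gamma)$ nodes, Step 1 and the Poisson truncation completes the proof. $\blacksquare$

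### D. A small net of free states

**Lemma 4.** For $1/D\le\varepsilon\le1$ there is a set $\mathcal N\subset\mathcal F$ of full-rank states such that $\ln|\mathcal N|\le C\varepsilon^{-2}D^{3/2}\ln^3D$ and, for all $\rho$,
$$f(\rho)\le\max_{\sigma\in\mathcal N}F(\rho,\sigma)+\varepsilon.$$

*Proof.* Write a separable state as $\sigma=\sum_jv_jv_j^\dagger$ with product vectors $v_j$. As in spectral sparsification [22], sample $j$ with probability $\pi_j=v_j^\dagger\sigma^{-1}v_j/\operatorname{rank}\sigma$, taking inverses on the support. The matrices $\sigma^{-1/2}v_jv_j^\dagger\sigma^{-1/2}/\pi_j$ have norm at most $D$, and their mean is the identity on the support.

The matrix Chernoff bound [22] therefore gives a sum $\sigma'$ of $C\varepsilon^{-2}D\ln D$ rank-one product terms with
$$(1-\varepsilon/4)\sigma\le\sigma'\le(1+\varepsilon/4)\sigma.$$
Each term is specified by $\sum_jd_j\le\sqrt D\log_2D$ bounded complex coordinates. Round them to a grid of mesh $D^{-10}$. This changes $\sigma'$ by at most $D^{-5}$ in trace norm, and the number of possible results obeys the stated bound.

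By (1), monotonicity and homogeneity, two separable states with the same result have fidelities with any $\rho$ that differ by at most $3\varepsilon/4$. Keep one separable state for each result, and mix in $I/D$ with weight $\varepsilon/4$.

For diagonal states, round the $D$ probabilities directly and finish in the same way. $\blacksquare$

## IV. RESULTS

### A. The geometric measures

**Theorem 1.** Let $Q$ be $C_g$ or $E_G$, and let $D^{-1/5}\le\varepsilon\le1/48$. Then
$$N_Q(\varepsilon)=\Theta\!\left(\frac{D^2}{\varepsilon^2\ln^2D+\varepsilon^4\ln^4D}\right).\tag{8}$$
The upper bound holds with failure probability at most $\exp(-D^{1.9})$. The lower bound holds for all $0<\varepsilon\le1/48$.

*Proof of the upper bound.* After rescaling $\varepsilon$, it suffices to estimate $f$ within $C\varepsilon$ for $\varepsilon\ge cD^{-1/5}$. In this range Lemma 4 gives $|\mathcal N|\le e^{L/10}$.

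In case (a) of Proposition 3, compute the estimates for all $\sigma\in\mathcal N$ from the same $Y$ and output the largest. By a union bound, this succeeds with $O(D^2/(\varepsilon k)^2)$ copies, except with probability $e^{-2L/5}$.

In case (b) the measurements depend on $\sigma$, and we combine them by a quantum OR test in the manner of [23]. Let $C_1\varepsilon$ be the error in Proposition 3. For a threshold $\theta$, let $E_\sigma$ be the POVM element for an estimate of at least $\theta$. Measure the projector $\Pi$ onto the eigenvalues of $\sum_{\sigma\in\mathcal N}E_\sigma$ above $e^{-L/5}$.

- If $f<\theta-C_1\varepsilon$, Markov's inequality gives $\langle\Pi\rangle\le e^{L/5}|\mathcal N|e^{-L/2}\le e^{-L/5}$.
- If $f\ge\theta+(C_1+1)\varepsilon$, some $\sigma$ has $\langle E_\sigma\rangle\ge1-e^{-L/2}$. Since $\|\sqrt{E_\sigma}(I-\Pi)\|\le e^{-L/10}$, the triangle inequality gives $\langle E_\sigma\rangle^{1/2}\le\langle\Pi\rangle^{1/2}+e^{-L/10}$. Hence $\langle\Pi\rangle\ge1-3e^{-L/10}$.

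Suppose $f$ is known to lie in an interval of length $w$. Run this test on fresh copies at the midpoint, with accuracy parameter $w/(4C_1+4)$. The interval shrinks to length $3w/4$. Start from $[0,1]$ and stop when $w\le\varepsilon$. The costs form a geometric series with sum $O(D^2/(\varepsilon k)^4)$, and the total failure probability is $O(e^{-L/10}\ln D)$.

The cheaper of the two procedures achieves (8). $\blacksquare$

*Proof of the lower bound.* We hide moment-matched eigenvalues in a random basis, as in [12]. The additional task is to control the maximum over free states. Put $\kappa=\lceil6\ln D\rceil$.

*Step 1: two distributions.* No polynomial $P$ of degree at most $\kappa$ approximates $x^{-1/2}$ within $1/8$ on $[1,1+36\kappa^2]$. Otherwise Markov's polynomial inequality would give $|P'|\le1/16$, contradicting $P(1)-P(4)\ge1/4$.

By duality, there are probability measures $\nu_0,\nu_1$ on this interval whose first $\kappa$ moments agree and whose means of $x^{-1/2}$ differ by at least $1/4$. Following [24], let $\mu_j(dx)=\nu_j(dx)/x$, with the remaining mass placed at 0. Then $\mu_0$ and $\mu_1$ are supported in $[0,37\kappa^2]$, have mean 1, and share their first $\kappa$ moments. Their means of $\sqrt x$ differ by at least $1/4$.

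*Step 2: the states.* There are orthogonal projectors $P_+\perp P_-$ of rank $2p$, with $p\ge D/20$, such that
$$\sigma_0=\frac{P_++P_-}{4p}\in\mathcal F,\qquad\operatorname{Tr}P_\pm\sigma\le\frac12\quad\text{for all }\sigma\in\mathcal F.\tag{9}$$
For coherence, tensor the projectors onto $(|0\rangle\pm|1\rangle)/\sqrt2$ with a diagonal projector of rank $2p$. For entanglement, split a qubit off each of two parties, discarding one level if a dimension is odd. Then tensor the projectors onto $(|00\rangle\pm|11\rangle)/\sqrt2$ with a projector of rank $2p$ that is diagonal in the remaining product basis.

Set
$$\delta=\max\{48\varepsilon,1/\kappa\},\qquad a=\frac p{148^2(\delta\kappa)^4},\qquad b=\frac{a\delta^2}{(48\varepsilon)^2}\ge a.$$
Under hypothesis $j$, draw $\xi_1,\dots,\xi_p$ independently from $\mu_j$, and draw a Haar unitary $U$ on the range of $P_-$. Define
$$B=a\operatorname{diag}(1,\dots,1,\delta^2\xi_1,\dots,\delta^2\xi_p),\qquad A=bP_++UBU^\dagger,\qquad\rho=\frac A{\operatorname{Tr}A},$$
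where $B$ acts on the range of $P_-$.

*Step 3: the measures differ.* By (9), every free $\sigma$ has $F(bP_+,\sigma)\le\sqrt{pb}$. Concavity and (9) also give
$$\mathbb E_UF(UBU^\dagger,\sigma)\le F\Big(B,\frac{P_-}{4p}\Big)=\frac{\operatorname{Tr}\sqrt B}{2\sqrt p}.$$
The sum of these two bounds equals $F(A,\sigma_0)$.

The map $U\mapsto\|\sqrt\sigma U\sqrt B\|_1$ has Lipschitz constant at most $\|B\|^{1/2}\le\sqrt{37a}\,\kappa$. It therefore exceeds its mean by $\sqrt{ap}\,D^{-1/10}$ with probability at most $2\exp(-cD^{1.8}/\kappa^2)$. The net of Lemma 4 at accuracy $D^{-1/10}$ has only $\exp(CD^{1.7}\ln^3D)$ elements, so a union bound applies.

By Chebyshev's inequality, $\sum_i\xi_i$ and $\sum_i\sqrt{\xi_i}$ lie within $p^{2/3}$ of their means with probability $1-o(1)$. Use subadditivity of $F$ for the upper estimate and $\sigma_0$ for the lower one. With probability $1-o(1)$,
$$\sqrt{\operatorname{Tr}A}\;f(\rho)=\sqrt{pb}+\tfrac12\sqrt{ap}\,\big(1+\delta\,\mathbb E_{\mu_j}\sqrt\xi\big)+O\big(\sqrt{ap}\,D^{-1/10}\big).$$
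On the same event, $\operatorname{Tr}A=n_0+O(ap^{2/3})$, where $n_0=2pb+ap(1+\delta^2)\in[2pb,4pb]$.

Hence $f(\rho)=f_j+O(\sqrt{a/b}\,D^{-1/10})$ for numbers $f_0,f_1\ge1/2$ satisfying
$$|f_0^2-f_1^2|\ge|f_0-f_1|\ge\frac\delta{16}\sqrt{\frac ab}=3\varepsilon.$$
The error term is $o(\varepsilon)$ because $\sqrt{a/b}\le48\varepsilon\kappa$. An $\varepsilon$-accurate estimate of $Q$ thus identifies $j$.

*Step 4: the hypotheses are indistinguishable.* For complex $z$, let
$$\mathcal R(z)=\mathbb E_vR\big(aI_{p+1}+(z-a)vv^\dagger\big),$$
where $v$ is a uniform unit vector. This function is entire in trace norm. Let $v'$ be an independent copy of $v$. Cauchy–Schwarz and $\mathbb E|v^\dagger v'|^{2q}\le q!/p^q$ give
$$\|\mathcal R(z)\|_1^2\le\operatorname{Tr}\big[R(aI)^{-1}\mathcal R(z)\mathcal R(z)^\dagger\big]=\mathbb E\,e^{|z-a|^2|v^\dagger v'|^2/a}\le\sum_{q\ge0}\Big(\frac{|z-a|^2}{ap}\Big)^q.$$
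Since $a\le p/25$, this is at most 2 for $|z|\le\sqrt{ap}/2$.

Our choice of $a$ ensures $0\le a\delta^2\xi\le\sqrt{ap}/4$. Cauchy's estimates and the matched moments therefore give
$$\big\|\mathbb E_{\mu_0}\mathcal R(a\delta^2\xi)-\mathbb E_{\mu_1}\mathcal R(a\delta^2\xi)\big\|_1\le2^{1-\kappa}.$$

Fix all the $\xi$'s except $\xi_i$. Then $\mathbb E_UR(A)$ is obtained from $\mathcal R(a\delta^2\xi_i)$ by a channel independent of $\xi_i$: merge in the remaining eigenvalues and apply a random $U$. Changing the laws of the $\xi_i$ one at a time shows that the two averages of $R(A)$ differ by at most $p\,2^{1-\kappa}=o(1)$ in trace norm.

With probability $1-o(1)$, $R(A)$ contains at least $n_0/2$ copies of $\rho$. Step 3 now forces
$$N_Q(\varepsilon)>\frac{n_0}2\ge pb\ge\frac{cD^2}{\varepsilon^2\delta^2\kappa^4},$$
which is (8). $\blacksquare$

### B. The $l_1$ norm of coherence

**Theorem 2.** For $0<\varepsilon\le c\sqrt D/\ln D$,
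$$N_{C_{l_1}}(\varepsilon)=\Theta\!\left(\frac{D^3}{\varepsilon^2\ln D}\right).$$

The proof adapts the classical theory of $l_1$-norm estimation [25] to noncommuting observables.

*Proof of the upper bound.* Measure $CD\ln D$ copies in the reference basis. Let $q_i$ be $1/D$ plus twice the frequency of outcome $i$. Then $\sum_iq_i=3$. By the Chernoff bound, $q_i\ge\rho_{ii}$ for all $i$ with probability at least $0.99$. We condition on this event.

For $i<j$ and a uniform phase $\theta$, let $W=e^{\mathrm i\theta}|i\rangle\langle j|+\mathrm{h.c.}$ and $x=\operatorname{Tr}\rho W$. Then
$$C_{l_1}=\frac\pi2\sum_{i<j}\mathbb E_\theta|x|=\sum_{i<j}\mathbb E_\theta\int_0^\infty\frac{1-\cos ux}{u^2}\,du.$$
Put $u_{ij}^2=n\ln D/[2(q_i+q_j)]$ and $V_W(u)=\bigoplus_N(I+\mathrm iuW/n)^{\otimes N}$. On $R(n\rho)$, measure the single Hermitian observable
$$O=\sum_{i<j}\mathbb E_\theta O_W,\qquad O_W=\int_0^{u_{ij}}\Big[I-\frac{V_W(u)+V_W(-u)}2\Big]\frac{du}{u^2}.$$
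Since $\langle V_W(u)\rangle=e^{\mathrm iux}$, the bias is at most $\sum_{i<j}2/u_{ij}\le C\sqrt{D^3/(n\ln D)}$.

For two such observables, set $y=uu'\operatorname{Tr}(\rho WW')/n$. Cauchy–Schwarz gives $|y|\le\frac12\ln D$ on the range of integration. Also
$$\langle V_W(u)V_{W'}(u')\rangle=e^{\mathrm iux+\mathrm iu'x'-y}.$$
The covariance of the two square brackets is therefore
$$\cos ux\cos u'x'\,(\cosh y-1)+\sin ux\sin u'x'\,\sinh y=y\sin ux\sin u'x'+O(|y|^2\sqrt D).$$
Integrate, using the boundedness of the sine integral for the first term. This gives
$$|\operatorname{Cov}(O_W,O_{W'})|\le C\sqrt D\ln D\;|\operatorname{Tr}\rho WW'|/n.$$

Now $WW'=0$ unless the two index pairs meet, and each pair meets at most $2D$ pairs. Moreover, $|\operatorname{Tr}\rho WW'|\le\frac12\operatorname{Tr}\rho(W^2+W'^2)$ and $\sum_{i<j}\operatorname{Tr}\rho W^2=D-1$. Hence $\operatorname{Var}O\le CD^{5/2}\ln D/n$.

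With $n=CD^3/(\varepsilon^2\ln D)$, the bias is at most $\varepsilon/2$ and the variance is $o(\varepsilon^2)$. Chebyshev's inequality completes the proof. $\blacksquare$

*Proof of the lower bound.* Let $p=\lfloor D/2\rfloor$, $\kappa=\lceil6\ln D\rceil$, $z_0=C\varepsilon\kappa/p$ and $a=\kappa/(32z_0^2)$. Bernstein's theorem on approximating $|z|$ gives two symmetric laws on $[-z_0,z_0]$ whose first $\kappa$ moments agree and whose means of $|z|$ differ by at least $cz_0/\kappa$ [25].

Draw the entries of a $p\times p$ matrix $Z$ independently from one of these laws. On $2p$ basis vectors put
$$A=a\,(I+H(Z)),\qquad\rho=\frac A{2pa},$$
replacing $Z$ by 0 if $\|Z\|>1$.

A matrix with independent centered entries bounded by $z_0$ has norm at most $Cz_0\sqrt p$, except with probability $e^{-p}$ [16]. In our range of $\varepsilon$, both this bound and $z_0$ are at most $1/2$. So with probability $1-o(1)$ we have $C_{l_1}(\rho)=\sum_{ij}|Z_{ij}|/p$. This sum has standard deviation at most $z_0=o(\varepsilon)$, and its two means differ by at least $3\varepsilon$.

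Change the law of one entry at a time. Let $A_0$ be the matrix with that entry set to zero. Except with probability $e^{-p}$, we have $A_0\ge aI/2$. Giving the entry and its transpose the same complex value $z$ adds a traceless matrix $\Delta$ with $\|\Delta\|_2^2=2a^2|z|^2$. Then
$$\|A_0+\Delta\|_1\le\tfrac12\|A_0^{1/2}\|_2^2+\tfrac12\|A_0^{-1/2}(A_0+\Delta)\|_2^2\le\operatorname{Tr}A_0+2a|z|^2.$$
Consequently $\|R(A_0+\Delta)\|_1\le e^{2a|z|^2}\le e^{\kappa/4}$ for $|z|\le2z_0$.

By Cauchy's estimates and moment matching, the two averages of $R(A)$ differ in trace norm by at most $2p^2(e^{\kappa/4}2^{-\kappa}+e^{-p})=o(1)$. As before, it follows that $N_{C_{l_1}}(\varepsilon)>pa\ge cD^3/(\varepsilon^2\ln D)$. $\blacksquare$

## V. CONSERVATIVE ESTIMATION

An overestimate can certify a resource that is absent. Reference [6] controls this risk empirically by quantile regression. Here it can be controlled for each individual state.

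Let $\widehat Q$ be the estimator of Theorem 1, and report $Q_-=\max\{0,\widehat Q-\varepsilon\}$. For every $\rho$,
$$\Pr\big[\,Q(\rho)-2\varepsilon\le Q_-\le Q(\rho)\,\big]\ge1-\exp(-D^{1.9}).$$
Any lower bound this close to $Q$ is itself a $2\varepsilon$-accurate estimate. For $\varepsilon\le1/96$, the number of copies is therefore optimal for this task too.

The procedure of case (a) also tolerates perturbed features. By Lemma 1 and Step 1 of Proposition 3, its estimate of $f$ is Lipschitz in $Y$ with constant $\varepsilon\Gamma\Lambda/D+n^{-1/2}$. An arbitrary perturbation of $Y$ of Frobenius norm at most $D^{0.99}$ thus changes the estimate by $o(\varepsilon)$.

## VI. CONCLUSION

We have determined, up to constant factors, how many copies are needed to estimate the geometric coherence, the geometric measure of entanglement and the $l_1$ norm of coherence of an arbitrary state. Direct estimation beats estimation through tomography for all three. At fixed accuracy the gain is $\ln^4D$ for the geometric measures and $\ln D$ for the $l_1$ norm. The lower bounds apply to every choice of features and learning model, so a larger saving must rely on prior knowledge of the state.

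The results are asymptotic, and the constants have not been optimized for the small systems studied in [6]. The measurements are collective, and the optimization over the net is not computationally efficient. We have not treated the biseparable variant of $E_G$ or systems with one party of dimension above $\sqrt D$. For $\varepsilon<D^{-1/5}$, our lower bound and tomography fix the cost of the geometric measures within a factor $\ln^2D$.
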